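\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Normalized solutions of every mass for Schr\"odinger equations with bounded potentials: the critical exponent $2+\frac4{N-1}$}
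\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the mass supercritical problem
\[
-\Delta u+V(x)u+\lambda u=|u|^{q-2}u,\qquad u\in H^1(\R^N),\qquad \|u\|_2=\mu,\qquad N\ge2,
\]
for an arbitrary bounded $C^1$ potential, and show that its nature changes at $q_*=2+\frac4{N-1}$. For $q\ge q_*$, a range containing the cubic equation in $\R^3$, there are either infinitely many solutions for every $\mu>0$ or no solution for any $\mu$. The second case occurs exactly when $V$ is monotone, and not invariant, along a one-parameter group of rigid motions. In the first case, every compactly supported probability measure on which $V$ exerts no net force and no net torque is a limit of densities $u^2/\mu^2$, with $\mu$ fixed. For $q<q_*$ both conclusions fail: large masses can be attained while small ones are not, and under a natural energy bound mass can accumulate only at critical points of $V$ as $\lambda\to+\infty$.
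\end{abstract}

{\small\noindent Key Words: Nonlinear Schr\"odinger equations; $L^2$-supercritical; Normalized solutions; Gluing; Critical exponent.}

\section{Introduction}

This paper deals with real solutions $(u,\lambda)\in H^1(\R^N)\times\R$ of
\begin{equation}\label{eq}
-\Delta u+V(x)u+\lambda u=|u|^{q-2}u,\qquad \|u\|_{L^2(\R^N)}=\mu,
\end{equation}
where the mass $\mu>0$ is given. Throughout, $N\ge2$ and
\[
2+\frac4N<q<2^*,
\]
with $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=+\infty$ for $N=2$. Such solutions are the profiles of standing waves of prescribed mass. They are the critical points of
\[
E(u)=\frac12\int_{\R^N}\big(|\nabla u|^2+Vu^2\big)-\frac1q\int_{\R^N}|u|^q
\]
on a sphere of $L^2(\R^N)$, on which $E$ is unbounded from below.

For constant $V$, there is a mountain pass solution for each mass \cite{Je}, and in fact infinitely many solutions \cite{BdV}. With a potential, the problem is much less understood. Potentials of one sign vanishing at infinity were treated in \cite{BMRV,MRV} under smallness conditions on $V$ and $|x|V$, and conditions on $x\cdot\nabla V$ are used in \cite{BQZ}. Solutions of small mass concentrating at a nondegenerate critical point of $V$ were built in \cite{PPVV}. Carrillo and Jeanjean \cite{CJ} removed all conditions of sign and decay. They assume that $V$ is bounded and radial and that the bottom of the spectrum of $-\Delta+V$ is an eigenvalue, and they obtain two positive solutions for $\mu$ below an explicit threshold. He, Ikoma and Ji \cite{HIJ} then solved \eqref{eq} for periodic $V$ and small $\mu$; see also \cite{AW} for multibump solutions in a periodic setting.

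All these results on \eqref{eq} restrict the mass or the shape of the potential. On bounded domains, by contrast, every mass is now known to be attained, by the work of Soave \cite{So} for balls and of Wang and Chang \cite{WC} in general. The argument of \cite{WC} rests on the discreteness of the spectrum. In $\R^N$ no unconditional statement can hold, since a potential which is nontrivially monotone in one direction admits no solution \cite{MRV}. It is therefore natural to ask: \emph{for which bounded potentials is every mass attained?} We show that the answer depends on the position of $q$ with respect to
\[
q_*:=2+\frac4{N-1}\in\Big(2+\frac4N,\,2^*\Big).
\]

Let $\cG$ be the group of orientation preserving isometries of $\R^N$. Its Lie algebra $\g$ consists of the Killing fields $Z(x)=Ax+b$, with $A$ antisymmetric. We write $e^{Z}\in\cG$ for the time one map of $Z$, and $ZV=Z\cdot\nabla V$. Our assumptions are:
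\begin{itemize}
\item[(V1)] $V\in C^1(\R^N)\cap L^\infty(\R^N)$;
\item[(V2)] if $Z\in\g$ and $ZV\ge0$ in $\R^N$, then $ZV\equiv0$.
\end{itemize}

\begin{theorem}\label{above}
Assume (V1) and $q_*\le q<2^*$. If (V2) holds, then for every $\mu>0$ Problem \eqref{eq} has infinitely many solutions $(u_n,\lambda_n)$, with $\lambda_n\to+\infty$. If (V2) fails, it has no solution for any $\mu>0$.
\end{theorem}

Part (iii) of the next result shows that the range of exponents in Theorem \ref{above} is optimal.

\begin{theorem}\label{below}
Let $2+\frac4N<q<q_*$.
\begin{itemize}
\item[(i)] Under (V1), Problem \eqref{eq} is solvable for all large $\mu$ if and only if (V2) holds.
\item[(ii)] Assume (V1), that $V$ is $C^2$ near a critical point $x_0$, and that $D^2V(x_0)$ has $N$ distinct nonzero eigenvalues. Then for every $\mu>0$ there are solutions with $\lambda_n\to+\infty$ and $u_n^2\rightharpoonup\mu^2\delta_{x_0}$.
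\item[(iii)] For every $\bar\mu>0$ there is a smooth potential satisfying (V1)--(V2) for which \eqref{eq} has no solution with $\mu\le\bar\mu$.
\end{itemize}
\end{theorem}

Behind these statements lies a transition from rigidity to flexibility in the behavior of solutions of fixed mass as $\lambda\to+\infty$. We call a measure $\nu$ \emph{balanced} if $\int ZV\,d\nu=0$ for all $Z\in\g$.

\begin{theorem}\label{density}
Assume (V1) and fix $\mu>0$.
\begin{itemize}
\item[(i)] Let $q<q_*$. If $(u_n,\lambda_n)$ solve \eqref{eq}, $\lambda_n\to+\infty$ and $\|\nabla u_n\|_2^2\le C\lambda_n$, then $u_n\to0$ in $L^2_\loc(\{\nabla V\ne0\})$.
\item[(ii)] Let $q\ge q_*$ and assume (V2). For every balanced probability measure $\nu$ with compact support, there are solutions of \eqref{eq} with $\lambda_n\to+\infty$ and $u_n^2\rightharpoonup\mu^2\nu$.
\end{itemize}
\end{theorem}

Some comments on these statements are in order.

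\begin{remark}
Under (V1), each of the following conditions implies (V2), whatever the size and sign of $V$.
\begin{itemize}
\item $V$ has a limit at infinity. Indeed, an orbit of $Z$ is either recurrent or tends to infinity in both time directions.
\item $V$ is radial. Then $ZV=b\cdot\nabla V$ is odd.
\item $V$ is $\mathbb Z^N$-periodic. The inequalities $ZV(x+n)\ge0$, $n\in\mathbb Z^N$, force $A\nabla V=0$, and $b\cdot\nabla V$ has zero mean.
\item $-\Delta+V$ has an eigenvalue. The proof of Lemma \ref{ident}(i) applies to an eigenfunction.
\end{itemize}
Thus, for $q\ge q_*$ and $V\in C^1$, either of the two structural assumptions of \cite{CJ} is by itself enough for every mass to be attained. Theorem \ref{above} also covers potentials without critical points, such as those in the proof of Theorem \ref{below}(iii).
\end{remark}

\begin{remark}
Theorem \ref{density}(i) requires no bound on the Morse index. Its gradient bound holds if $E(u_n)\le C\lambda_n$, and it is automatic if $x\cdot\nabla V$ is bounded. For a single peak, concentration at critical points is classical \cite{Wa}. If $(1+|x|)|\nabla V|$ is bounded, the density $u^2$ of any solution is balanced, so Theorem \ref{density}(ii) describes all compactly supported limits. See Lemma \ref{ident} for these facts.
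\end{remark}

\begin{remark}
The solutions we construct change sign, and we need $V\in C^1$. Our results therefore do not contain those of \cite{CJ}, which concern positive solutions and measurable potentials. For $q<q_*$ we do not determine the exact set of masses of a general potential.
\end{remark}

We now explain the role of $q_*$. Set
\[
s:=N-\frac4{q-2}\in(0,2),\qquad\text{so that}\qquad q\ge q_*\iff s\ge1 .
\]
For $\lambda=\eps^{-2}$, a soliton has width $\eps$ and squared $L^2$ norm of order $\eps^s$. A fixed mass thus pays for about $\eps^{-s}$ solitons. If $s<1$, they are too few to form a chain of length one, and each small cluster has to be in equilibrium by itself. If $s\ge1$, they can form a rigid body of size one, and only the total force and torque have to vanish. A similar count appears in \cite{PV} for necklace solutions in a ball. All our existence statements follow from the next theorem.

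\begin{theorem}\label{glue}
Let $\g=\h\oplus\m$ be a splitting into linear subspaces, and let $\bar V,V_\eps\in C^1(\R^N)$. Assume that, for some constants $C>0$, $c_0\in(0,1)$ and all small $\eps>0$:
\begin{itemize}
\item[(a)] $\|V_\eps\|_\infty\le C$, $ZV_\eps=0$ for $Z\in\h$, and $a_\eps\nabla V_\eps\to\nabla\bar V$ locally uniformly, for some $a_\eps\in[1,\eps^{-C}]$;
\item[(b)] $\nu\in C_c^\infty(\R^N)$ is a probability density, and the map $\mathcal W:\m\to\m^*$ given by
\[
\mathcal W(\xi)Z=\int (Z\bar V)(e^\xi x)\,\nu(x)\,dx
\]
vanishes at $0$ and has an invertible differential there;
\item[(c)] $c_0\eps^{-1}\le\mu_\eps^2\,\eps^{-s}\le\eps^{-2+c_0}$.
\end{itemize}
Then, for all small $\eps$, Problem \eqref{eq} with potential $V_\eps$ and mass $\mu_\eps$ has a sign-changing solution $(u_\eps,\lambda_\eps)$. Moreover $\eps^2\lambda_\eps\to1$ and $u_\eps^2/\mu_\eps^2\rightharpoonup\nu$.
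\end{theorem}

The idea of balancing chains of solitons of equal signs, which attract each other, against chains of alternating signs, which repel each other, is due to Musso, Pacard and Wei \cite{MPW}. It was extended to general planar networks in \cite{AMPW}; see \cite{AMW} for nondegeneracy. These papers concern the autonomous equation, and our basic piece, the wheel, is a variant of their polygons. Constructions which are uniform in the number of peaks appear in \cite{LNW,CPS}, among other works.

A fixed network of size one carries only $o(\eps^{-1})$ well separated solitons, so its mass tends to zero when $s\ge1$. The main task is to load it with up to $\eps^{-2+c_0}$ further solitons, in prescribed places. We arrange these in an unbounded number of weak parallel chains. The gaps between the chains are far smaller than the uncertainty left by the usual expansion of the interactions. To keep the chains apart we use a reduction in which the balance of torques is exact.

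The paper is organized as follows. Section \ref{s2} collects some identities and the reduction. In Section \ref{s3} we prove Theorems \ref{above}--\ref{density}, assuming Theorem \ref{glue} for the existence parts. Section \ref{s4} contains the proof of Theorem \ref{glue}.

\medskip
\noindent{\bf Notations:} We write $f(t)=|t|^{q-2}t$, $\beta=\min\{1,q-2\}$ and $B_r=B(0,r)$. The symbol $\rightharpoonup$ denotes convergence of measures against bounded continuous functions. For $Y\in\g$ we set $\|Y\|_x=|Y(x)|+|DY|$. The letters $c,C$ denote positive constants which may change from line to line.

\section{Preliminaries}\label{s2}

A solution of \eqref{eq} is bounded and belongs to $W^{2,p}_\loc$ for all $p<\infty$. By unique continuation it does not vanish on any open set. Its stress tensor
\begin{equation}\label{T}
T=\nabla u\otimes\nabla u-\Big(\frac12|\nabla u|^2+\frac12(\lambda+V)u^2-\frac1q|u|^q\Big)I
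\end{equation}
satisfies $\dv T=-\frac12u^2\nabla V$. Hence
\begin{equation}\label{var}
\int T:DX=\frac12\int u^2\,X\cdot\nabla V\qquad\text{for all }X\in C_c^1(\R^N,\R^N).
\end{equation}

\begin{lemma}\label{ident}
Assume (V1) and let $(u,\lambda)$ solve \eqref{eq}.
\begin{itemize}
\item[(i)] If $Z\in\g$ and $ZV$ is nonnegative or bounded, then $\int u^2ZV=0$. In particular (V2) holds.
\item[(ii)] If $|V|+|x\cdot\nabla V|\le M$, then $\lambda\ge-C$ and $\|\nabla u\|_2^2\le C(1+|\lambda|)\mu^2$, with $C=C(N,q,M)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $X=\chi(x/R)Z$ in \eqref{var}, with $\chi$ a radially nonincreasing cut-off equal to $1$ on $B_1$. Since $T:DZ=0$, the left side is $O(\int_{|x|>R}|T|)$ and tends to $0$. This gives the identity in (i), and (V2) follows by unique continuation.

The choice $X=\chi(x/R)x$ gives $\int\operatorname{tr}T=O(\mu^2)$. Together with $\|\nabla u\|_2^2+\lambda\mu^2=\|u\|_q^q+O(\mu^2)$, it yields
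\[
\Big(1-\frac N2+\frac Nq\Big)\|u\|_q^q=\lambda\mu^2+O(\mu^2).
\]
The coefficient is positive because $q<2^*$, and (ii) follows.
\end{proof}

The following standard fact will be used twice.

\begin{lemma}\label{rank}
Let $H_0$ have maximal rank in a linear space of quadratic forms on a finite dimensional space. Then $H(v)=0$ for every form $H$ of that space and every $v\in\ker H_0$.
\end{lemma}

\begin{proof}
Let $v\ne0$ and let $X$ be a complement of $\ker H_0$. On $X\oplus\R v$ the determinant of $H_0+tH$ vanishes for all $t$. It equals $t\det(H_0|_X)H(v)+O(t^2)$.
\end{proof}

Let $Q$ be the positive radial solution in $H^1(\R^N)$ of $-\Delta Q+Q=f(Q)$. It satisfies $Q\le Ce^{-|x|}$, and the kernel of $-\Delta+1-f'(Q)$ in $H^1$ is spanned by the partial derivatives of $Q$; see \cite{Kw,NT}. Let $G=G(|x|)$ be the decaying fundamental solution of $-\Delta+1$. Variation of constants gives $\gamma>0$ such that
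\begin{equation}\label{QG}
|Q-\gamma G|+|\nabla(Q-\gamma G)|\le Ce^{-(1+\beta/2)|x|}\qquad\text{for }|x|\ge1 .
\end{equation}
We set
\[
\psi=-\gamma^2G',\qquad P(y)=\psi(|y|)\frac y{|y|},\qquad \varkappa(r)=-\frac{r\psi'(r)}{\psi(r)} .
\]
The function $\psi$ is a positive multiple of $r^{1-N/2}K_{N/2}(r)$, where $K_{N/2}$ is the modified Bessel function. Therefore, as $r\to\infty$,
\begin{equation}\label{psi}
\psi(r)=e^{-r+o(r)},\qquad \psi',\psi''=O(\psi),\qquad\varkappa(r)=r+\tfrac{N-1}2+o(1).
\end{equation}

Fix a nonzero, radially nonincreasing $\zeta\in C_c^\infty(B_1)$. Given points $x_1,\dots,x_k$, signs $\eta_i=\pm1$ and $\delta\in(0,\frac1{10}]$, write $Q_i=Q(\cdot-x_i)$, $\zeta_i=\zeta(\cdot-x_i)$ and
\[
U=\sum_i\eta_iQ_i,\qquad w=\sum_ie^{-(1-\delta)|x-x_i|}.
\]
If the points are at mutual distance at least $1$, then
\begin{equation}\label{w}
w(x)\le C(1+r)^Ne^{-(1-\delta)r},\qquad r=\min_i|x-x_i| .
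\end{equation}
We denote by $\Omega_i=\{x:|x-x_i|\le|x-x_j|\text{ for all }j\}$ the Voronoi cell of $x_i$.

\begin{lemma}\label{LS}
There are $L_0$ and $C$, depending on $\delta$ but not on $k$, with the following property. If $|x_i-x_j|\ge L\ge L_0$ for $i\ne j$ and $\|W\|_\infty\le1/L_0$, there are $v=U+\phi$ and $c_i\in\R^N$ such that
\begin{equation}\label{proj}
-\Delta v+(1+W)v-f(v)=\sum_ic_i\cdot\nabla\zeta_i,\qquad\int v\,\nabla\zeta_i=0\quad\text{for all }i,
\end{equation}
\begin{equation}\label{phi}
|\phi|+|\nabla\phi|\le C\big(e^{-\beta L/3}+\|W\|_\infty\big)w .
\end{equation}
The pair $(v,c)\in C^1_\loc\times\R^{Nk}$ depends continuously on the points and on $W\in L^\infty_\loc$. The vector $F_i:=\int(c_i\cdot\nabla\zeta_i)\nabla v$ vanishes only if $c_i=0$, and
\begin{equation}\label{point}
\int(c_i\cdot\nabla\zeta_i)\,Y\cdot\nabla v=F_i\cdot Y(x_i)\qquad\text{for all }Y\in\g .
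\end{equation}
\end{lemma}

\begin{proof}
Put $\|h\|_w=\|h/w\|_\infty$ and consider the linear problem
\[
(-\Delta+1-f'(U))\phi=h+\sum_ic_i\cdot\nabla\zeta_i,\qquad\int\phi\,\nabla\zeta_i=b_i,\qquad \phi\in H^2(\R^N).
\]
We claim that $\|\phi\|_w+\max|c_i|\le C(\|h\|_w+\max|b_i|)$ for large $L$. Fix $R>1$ such that $f'(U)\le\delta/2$ outside the balls $B(x_i,R)$. There $(-\Delta+1)w\ge\delta w$, so the maximum principle gives
\[
\|\phi\|_w\le C\Big(\|h\|_w+\max_i\sup_{B(x_i,R)}|\phi|\Big).
\]
If the claim fails, there is a sequence with $L\to\infty$, $\|\phi\|_w+\max|c_i|=1$ and data tending to $0$. Centering at suitable points $x_i$, we obtain in the limit $(\phi,c)\ne0$ with
\[
|\phi|\le e^{-(1-\delta)|x|},\qquad(-\Delta+1-f'(Q))\phi=c\cdot\nabla\zeta,\qquad\int\phi\nabla\zeta=0 .
\]
The matrix $\int\nabla Q\otimes\nabla\zeta$ is a positive multiple of $I$. Testing with $\nabla Q$ gives $c=0$, and then $\phi=0$. This contradiction proves the claim. The linear problem is Fredholm of index zero, hence uniquely solvable, and interior estimates give the same bound for $\|\nabla\phi\|_w$.

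In $\Omega_i$ the function $S=\sum_{j\ne i}Q_j$ satisfies $S\le Ce^{-L/3}$ and $Q_i+S\le Cw$. Hence
\[
\Big|f(U)-\sum_j\eta_jf(Q_j)\Big|\le C(Q_i^\beta S+S^{1+\beta})\le Ce^{-\beta L/3}w .
\]
Also $\int U\nabla\zeta_i=O(e^{-L/3})$, $w\le C$, and $f'$ is locally $\beta$-H\"older continuous. The contraction principle now gives a solution of \eqref{proj}--\eqref{phi}, which is unique in a small fixed ball for $\|\cdot\|_w$. Continuity follows from this uniqueness and local compactness.

The matrix $\int\nabla v\otimes\nabla\zeta_i$ is close to $\eta_i\int\nabla Q\otimes\nabla\zeta$, so it is invertible. Finally, write $Y=Y(x_i)+A(x-x_i)$. Differentiating the identity $A(x-x_i)\cdot\nabla\zeta_i=0$ in the direction $c_i$ and integrating by parts, we get
\[
\int(c_i\cdot\nabla\zeta_i)\,A(x-x_i)\cdot\nabla v=\int v\,(Ac_i)\cdot\nabla\zeta_i=0 .
\]
This is \eqref{point}.
\end{proof}

The orthogonality in \eqref{proj} is imposed on $v$, rather than on $\phi$, in order to make \eqref{point} exact.

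\section{Proof of the rigidity statements and conditional proof of Theorems \ref{above}--\ref{density}}\label{s3}

We first show that, below $q_*$, no force can be transmitted across an annulus.

\begin{lemma}\label{quiet}
Let $q<q_*$, and let $V_n\in C^1(\R^N)$ be uniformly bounded. Let $(u_n,\lambda_n)$ solve \eqref{eq} with potentials $V_n$ and bounded masses. Assume that $\lambda_n\to+\infty$ and $\|\nabla u_n\|_2^2\le C\lambda_n$. Given $x_0$ and $r>0$, set $\mathcal A=B(x_0,2r)\setminus B(x_0,r)$. Then there are $\chi_n\in C_c^\infty(B(x_0,2r),[0,1])$, equal to $1$ on $B(x_0,r)$, such that
\[
\Big|\int\chi_nu_n^2\,\nabla V_n\Big|\le o(1)\int_{\mathcal A}u_n^2 .
\]
\end{lemma}

\begin{proof}
Let $\eps=\lambda_n^{-1/2}$ and $v(x)=\eps^{2/(q-2)}u_n(x_0+\eps x)$. Then $-\Delta v+(1+O(\eps^2))v=f(v)$. Since $\|u_n\|_q^q\le C\lambda_n$, we have $\|v\|_q^q\le C\eps^{-s}$.

Put $h=\eps^{-(1-s)/2}$. The annulus $\{r<\eps|x|<2r\}$ contains at least $c\,\eps^{-(1+s)/2}$ disjoint spherical shells of width $3h$. As $s<1$, one of them, say $S$, satisfies $\int_S|v|^q\to0$. By the H\"older and Sobolev inequalities, $\int|v|^{q-2}\varphi^2\le o(1)\|\varphi\|_{H^1}^2$ for $\varphi\in H_0^1(S)$.

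Let $d=\dist(\cdot,\R^N\setminus S)$ and $\omega=\min\{d,1\}e^{d/2}$. Testing the equation with $\omega^2v$ gives
\[
(1-o(1))\|\omega v\|_{H^1}^2\le\int|\nabla\omega|^2v^2\le\frac14\int\omega^2v^2+C\int_Sv^2 .
\]
On the middle third $S'$ of $S$ we deduce that
\[
\int_{S'}\big(|\nabla v|^2+v^2+|v|^q\big)\le Ce^{-h}\int_Sv^2 .
\]
Choose $\chi_n$ with gradient supported in $x_0+\eps S'$ and bounded by $1/\eps$. Apply \eqref{var} with $X=\chi_ne$, for unit vectors $e$. The integral to be estimated is at most $C\eps^{-3}e^{-h}\int_{\mathcal A}u_n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}(i)]
If $\nabla V(x_0)\ne0$, there are a vector $e$ and $r>0$ with $e\cdot\nabla V\ge1$ on $B(x_0,2r)$. Lemma \ref{quiet} gives $\int_{B(x_0,r)}u_n^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{below}(iii)]
Take $\chi\in C_c^\infty(B_1)$ with $\chi(0)=1$, and for $\tau\in[0,2]$ set
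\[
V_\tau(x)=(2+\arctan x_1)\exp\Big(-\sum_{j=2}^Nj(x_j-3)^2\Big)-\tau\chi(x)\frac{\sin(mx_1)}m .
\]
Fix $m$ so large that $\partial_2V_\tau\ge c>0$ on $B_2$ for all such $\tau$. Let $\tau_*\in(0,1]$ be the largest $\tau$ for which $\partial_1V_\tau\ge0$ everywhere.

We check (V2) for $\tau>\tau_*$. Let $Z=Ax+b$ satisfy $ZV_\tau\ge0$. Outside $B_1$ this means that
\[
2\sum_{j\ge2}j(x_j-3)Z_j(x)\le\frac{Z_1(x)}{(1+x_1^2)(2+\arctan x_1)} .
\]
Put $\gamma_1=0$ and $\gamma_j=j$ for $j\ge2$. The form $\sum\gamma_jA_{jl}x_jx_l$ is then nonpositive and traceless, hence zero. Thus $(\gamma_j-\gamma_l)A_{jl}=0$, so $A=0$. The inequality now forces $b_j=0$ for $j\ge2$. Since $\partial_1V_\tau$ changes sign, $b_1=0$ as well.

Suppose that, for a sequence $\tau_n\downarrow\tau_*$, there are solutions $(u_n,\lambda_n)$ of mass at most $\bar\mu$. By Lemma \ref{ident}(i), $\int u_n^2\,\partial_1V_{\tau_n}=0$. The function $\partial_1V_{\tau_*}$ is nonnegative, and it is bounded away from zero on $\mathcal A=B_2\setminus B_1$. Therefore
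\begin{equation}\label{obs}
\int_{\mathcal A}u_n^2\le o(1)\int_{B_1}u_n^2 ,
\end{equation}
and both integrals are positive. Lemma \ref{ident}(ii) applies uniformly in $n$.

If $\lambda_n\to+\infty$ along a subsequence, Lemma \ref{quiet} and $\partial_2V_{\tau_n}\ge c$ give $\int_{B_1}u_n^2\le o(1)\int_{\mathcal A}u_n^2$. This contradicts \eqref{obs}. Otherwise $\lambda_n$ is bounded, so $u_n$ is bounded in $H^1$, and hence in $L^\infty$. The functions $u_n/\|u_n\|_{L^2(B_2)}$ then solve linear equations with bounded coefficients. A subsequence converges in $C^1_\loc(B_2)$ to some $u$ with $|\Delta u|\le C|u|$. By \eqref{obs}, $u=0$ on $\mathcal A$ and $\|u\|_{L^2(B_1)}=1$, against unique continuation. So $V_\tau$ has the required properties for $\tau>\tau_*$ close to $\tau_*$.
\end{proof}

We turn to existence. The next lemma provides assumption (b) of Theorem \ref{glue} without any nondegeneracy condition on $V$.

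\begin{lemma}\label{equil}
Assume (V1)--(V2). Let $\h=\{Z\in\g:ZV\equiv0\}$, let $\m$ be a complement of $\h$, and take $\bar V=V$. Then there are densities satisfying (b). Every balanced probability measure with compact support is a limit of such densities.
\end{lemma}

\begin{proof}
If $\m=0$ it suffices to mollify, so let $d=\dim\m\ge1$. For real $\nu\in C_c^\infty(\R^N)$ set
\[
\Phi_\nu(g)=\int V(gx)\nu(x)\,dx=\int V(x)\nu(g^{-1}x)\,dx .
\]
This is a smooth function on $\cG$. It is critical at the identity exactly when $\nu$ is balanced. In that case its Hessian $H_\nu$ contains $\h$ in its kernel, and the restriction of $H_\nu$ to $\m$ is $D\mathcal W(0)$.

\emph{Step 1: some balanced $\nu_0$, of arbitrary sign, has $\operatorname{rank}H_{\nu_0}=d$.} Let $\nu_0$ realize the maximal rank $r$, and suppose that $r<d$. The family $\{\Phi_\nu\}$ is invariant under right translations. So the Hessian of any $\Phi_\nu$ at any of its critical points has rank at most $r$.

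Choose $\nu_1,\dots,\nu_d$ such that the forms $Z\mapsto\int\nu_i\,ZV$ are a basis of $\m^*$, and put $y=(\Phi_{\nu_1},\dots,\Phi_{\nu_d})$. We have $\Phi_\nu(e^Ye^\xi)=\Phi_\nu(e^\xi)$ for $Y\in\h$. Hence $\Phi_\nu=\varphi_\nu\circ y$ near the identity, where $\varphi_\nu$ is smooth in a fixed neighborhood of $y_0=y(\mathrm{id})$. Subtracting a combination of the $\nu_i$ from $\nu$ changes $\varphi_\nu$ by a linear function, and can make any given point critical. Therefore $\operatorname{rank}D^2\varphi_\nu\le r$ everywhere, with equality near $y_0$ for $\nu=\nu_0$.

We now use a classical observation; see \cite{HN}. Near $y_0$, the image of $\nabla\varphi_{\nu_0}$ is an $r$-dimensional manifold with normal space $\ker D^2\varphi_{\nu_0}$. This kernel is thus constant along each fiber of $\nabla\varphi_{\nu_0}$. It is also the tangent space of the fiber, so the fibers are affine. Hence there is $b\ne0$ with $b\in\ker D^2\varphi_{\nu_0}(y_0+tb)$ for small $t$. By Lemma \ref{rank}, \emph{every} $\varphi_\nu$ is affine along this segment.

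Lift the segment to a curve $g_t$ with $g_0=\mathrm{id}$, $\dot g_t=Z_t\circ g_t$ and $Z_t\in\m$. Then $Z_0\ne0$, and for small $t$
\begin{equation}\label{line}
V\circ g_t=V+t\,Z_0V,\qquad (Z_tV)\circ g_t=Z_0V,\qquad \dot Z_tV+Z_t(Z_tV)=0,
\end{equation}
the last identity in the sense of distributions. The first one shows that $Z_0V$ is bounded. Pairing the last one with the $\nu_i$ gives an equation $\dot Z_t=\Gamma(Z_t)$, where $\Gamma:\m\to\m$ is quadratic. Extend $Z_t$, and with it $g_t$, to the maximal interval $J$ of this equation. Since $Z_t$ is analytic in $t$, the last identity in \eqref{line} persists on $J$, and so do the other two by integration. Now $\|Z_tV\|_\infty$ is constant, so $Z_t$ is bounded and $J=\R$. As $Z_0V\not\equiv0$, the first identity contradicts the boundedness of $V$.

\emph{Step 2: positivity.} The forms $Z\mapsto\int\nu\,ZV$, with $0\le\nu\in C_c^\infty$, fill a convex cone in $\m^*$. By (V2) this cone lies in no half-space, so it equals $\m^*$. Thus any test function can be balanced by adding a nonnegative combination of finitely many fixed nonnegative test functions, with coefficients controlled by the defect. In particular there is a balanced test function $\tilde\nu\ge|\nu_0|$.

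By mollifying and correcting, any balanced probability measure with compact support is a limit of balanced test functions $\nu\ge0$. For $0<t'<t$ the function $\nu+t\tilde\nu+t'\nu_0$ is nonnegative and balanced. By Step 1, its Hessian has rank $d$ for all but finitely many $t'$. It remains to take $t$ small and normalize.
\end{proof}

\begin{proof}[Proof of Theorems \ref{above} and \ref{density}(ii)]
Nonexistence when (V2) fails is Lemma \ref{ident}(i). Assume (V2), and take $V_\eps=\bar V=V$, $a_\eps=1$ and $\mu_\eps=\mu$. Since $1\le s<2$, assumption (c) holds for some $c_0$. The conclusions follow from Lemma \ref{equil}, Theorem \ref{glue} and a diagonal argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{below}(i) and (ii)]
Now $s<1$. Take $\mu_\eps^2=\eps^{s-1}$. This satisfies (c) and covers all large masses, so (i) follows as above.

For (ii) we may assume that $x_0=0$ and $D^2V(0)=\operatorname{diag}(h_j)$. Define $r=r_\eps\to0$ by $r^s\mu_\eps^2=\mu^2$, and set
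\[
V_\eps(x)=r^2V(rx),\qquad a_\eps=r^{-4},\qquad \bar V=\tfrac12\sum h_jx_j^2,\qquad\h=0 .
\]
Then (a) holds. Let $\nu\in C_c^\infty$ be a probability density, even in each variable, with distinct moments $m_j=\int x_j^2\nu$. The function $g\mapsto\int\bar V(gx)\nu(x)\,dx$ is critical at the identity. Its Hessian at $Z=Ax+b$ is
\[
\sum_jh_jb_j^2-\sum_{i<j}(h_i-h_j)(m_i-m_j)A_{ij}^2 ,
\]
which is nondegenerate. So (b) holds. If $(u_\eps,\lambda_\eps)$ is given by Theorem \ref{glue}, then $r^{-2/(q-2)}u_\eps(x/r)$ solves \eqref{eq} with potential $V$, mass $\mu$ and multiplier $\lambda_\eps/r^2$. These solutions concentrate at $0$.
\end{proof}

\section{A gluing construction and proof of Theorem \ref{glue}}\label{s4}

We begin with the finite dimensional frame which will carry the mass. A \emph{network} is a finite graph in $\R^N$, with vertices $p^\infty=(p^\infty_a)$ and straight edges $e=[a,b]$ of lengths $\ell_e$. We require that edges meet only at common endpoints, at angles in $(\frac\pi3,\pi]$, and that each edge has a sign $\iota_e=\pm1$. For $m_e>0$ and $p$ near $p^\infty$ we define
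\[
\cE(p;m)=-\gamma^2\sum_{e=[a,b]}\iota_em_e\,G\Big(\frac{|p_b-p_a|}{m_e}\Big),\qquad\text{so that}\qquad-\nabla_{p_a}\cE=\sum_{e=[a,b]}\iota_eP\Big(\frac{p_b-p_a}{m_e}\Big).
\]
Let $L$ be large. To give an edge the \emph{stress} $\sigma_e\ne0$ means to set $\iota_e=\operatorname{sign}\sigma_e$ and $m_e=\ell_e/d_e$, where $\psi(d_e)=|\sigma_e|\psi(L)$. For a displacement $v=(v_a)$, let $v_e^\parallel$ and $v_e^\perp$ be the components of $v_b-v_a$ along and across $e$. The edge contributes
\begin{equation}\label{edge}
\sigma_ev_e^\parallel\qquad\text{and}\qquad\frac{\sigma_e}{\ell_e}\Big(|v_e^\perp|^2-\varkappa(d_e)(v_e^\parallel)^2\Big)
\end{equation}
to the first and second variations of $\cE/\psi(L)$ at $p^\infty$.

A \emph{wheel} of radius $\rho$ is a planar network made of two concentric homothetic regular octagons, of circumradii $\rho$ and $2\rho$, and of the eight spokes joining corresponding vertices. The stress is $1$ on the inner octagon, $-1$ on the outer one, and $\ell:=2\sin\frac\pi8<1$ on the spokes. All angles are at least $\frac{3\pi}8$, and the forces cancel at each vertex. We allow the edges to be subdivided by finitely many additional vertices.

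\begin{lemma}\label{wheel}
For large $L$, the kernel of the Hessian of $\cE/\psi(L)$ at a wheel consists of the restrictions of Killing fields. The other eigenvalues are bounded away from zero, uniformly in $L$.
\end{lemma}

\begin{proof}
On a subdivided edge, write a displacement as an affine one plus one which vanishes at both ends. The two parts are orthogonal for the second variation. On the second part, that variation is a discrete Dirichlet form multiplied by $1$ or by $-\varkappa(d_e)$, according to the component. So we may ignore subdivisions. By scaling we may take $\rho=1$.

Let $a,b\in(\R^N)^8$ be the displacements of the inner and outer octagons. Let $\varkappa$ and $\varkappa'$ be the values of $\varkappa(d_e)$ on the octagons and on the spokes. By \eqref{psi}, $\varkappa\to\infty$ and $\varkappa'-\varkappa\to\log(1/\ell)\ne0$. Denote by $\ell\,\mathbf P$ the form of the inner octagon and by $\ell\,\mathbf S$ that of the spokes. The Hessian divided by $\ell$ is
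\[
\mathbf P(a)-\tfrac12\mathbf P(b)+\mathbf S(b-a)=\tfrac12\mathbf P(2a-b)+(\mathbf S-\mathbf P)(b-a).
\]
It is thus enough to study $\mathbf P$ and $\mathbf S-\mathbf P$. We use the Fourier modes $e^{\mathrm ijn\pi/4}$, $-3\le n\le4$, where $j$ numbers the vertices.

In each of the $N-2$ directions normal to the plane, $\mathbf S=1$ and $\mathbf P=\sin^2\frac{n\pi}8/\sin^2\frac\pi8$. This gives three null modes: $n=0$ for $\mathbf P$, and $n=\pm1$ for $\mathbf S-\mathbf P$.

In the plane, let $x$ and $\mathrm iy$ be the radial and tangential amplitudes. With $A=\cos\frac{n\pi}8$ and $B=\sin\frac{n\pi}8\cot\frac\pi8$, formula \eqref{edge} gives
\[
\mathbf P=|Bx-Ay|^2-\varkappa|Ax-By|^2,\qquad\mathbf S=|y|^2-\varkappa'|x|^2 .
\]
Hence $\det\mathbf P=-\varkappa(A^2-B^2)^2$. This vanishes only for $n=\pm1$, where $\mathbf P=(1-\varkappa)A^2|x\mp y|^2$. Also $\det(\mathbf S-\mathbf P)=-\varkappa^2B^2+O(\varkappa)$, and $B=0$ only for $n=0$, where $\mathbf S-\mathbf P=(\varkappa-\varkappa')|x|^2$.

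All entries are $O(\varkappa)$, so the nonzero eigenvalues stay away from zero. The kernel has dimension $3(N-2)+3$. It contains the restrictions of the Killing fields to the plane, which form a space of the same dimension.
\end{proof}

\begin{proposition}\label{frame}
Let $z_1,\dots,z_K$ affinely span $\R^N$. Assume that no three of them are collinear and that their first coordinates are distinct. For small $\rho>0$ there is a network, affinely spanning $\R^N$ and with some negative edges, which has the following properties.
\begin{itemize}
\item[(i)] Each ball $B(z_\alpha,3\rho)$ contains a closed two-dimensional rectangle $R_\alpha$ which meets the network exactly in two opposite sides. Each of these sides lies in the interior of a positive edge.
\item[(ii)] For large $L$ there are $m^L$, with $\ell_e/m^L_e=L+o(L)$, and a critical point $p^L$ of $\cE(\cdot\,;m^L)$, with $p^L\to p^\infty$. Let $S^L$ be the orthogonal complement of $\{(Y(p_a^L))_a:Y\in\g\}$. All eigenvalues of the Hessian on $S^L$ have modulus at least $e^{-L-o(L)}$.
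\end{itemize}
\end{proposition}

\begin{proof}
The network will consist of disjoint wheels and of further edges, called \emph{ties}. Let $\cK$ be the space of displacements which agree with some Killing field on each wheel. Let $\cK_0\subset\cK$ consist of those given by a single Killing field. We first find ties, and numbers $\sigma_e\ne0$ on them, such that
\begin{equation}\label{ties}
\sum_{\rm ties}\sigma_ev_e^\parallel=0\ \text{ on }\cK,\qquad H_\sigma(v):=\sum_{\rm ties}\frac{\sigma_e}{\ell_e}(v_e^\parallel)^2\ \text{ has kernel $\cK_0$ in }\cK .
\end{equation}

\emph{Step 1: the case $N=2$.} Take one large wheel whose inner octagon has two horizontal sides, with all the $z_\alpha$ inside the rectangle spanned by these sides. The ties are the vertical chords of that octagon at distance $\rho$ to the left and to the right of each $z_\alpha$, with $\sigma_e=1$. Let $R_\alpha$ be the square of side $2\rho$ centered at $z_\alpha$ between these two chords. Here $\cK=\cK_0$, so \eqref{ties} is clear.

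\emph{Step 2: the case $N\ge3$.} Choose a two-dimensional subspace containing no $z_\alpha-z_\beta$, $\alpha\ne\beta$. In the parallel plane through $z_\alpha$, center a wheel of radius $\rho$ at $z_\alpha$. Rotate the wheels so that octagons of different wheels have no parallel sides. Let $R_\alpha$ be spanned by the middle thirds of two opposite sides of the inner octagon.

For $\beta\ne\alpha$, the outer octagon at $z_\alpha$ has two opposite sides making an angle at least $\frac{3\pi}8$ with the line through $z_\alpha$ and $z_\beta$. Let $\Sigma_{\alpha\beta}$ be the union of their interiors. Call a segment $[x,x']$ \emph{admissible} if $x\in\Sigma_{\alpha\beta}$ and $x'\in\Sigma_{\beta\alpha}$ for some $\alpha<\beta$. For small $\rho$, such a segment satisfies the angle condition, and it meets the convex hulls of the wheels only at its endpoints.

The admissible segments which meet a given one, $[y,y']$, form a nowhere dense set. Indeed, coplanarity of $x,x',y,y'$ is an algebraic condition on $(x,x')$. It does not hold identically, because the sides containing $x$ and $x'$ are skew.

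For $v\in\cK$, regard $v^\parallel$ as a function of the admissible segment. These functions, together with the functions $(v^\parallel)^2/|x-x'|$, span a finite dimensional space. We may therefore choose, one at a time, finitely many disjoint admissible segments such that no nonzero element of this space vanishes on all of them. Among the $\sigma$ supported on these segments and satisfying the first condition in \eqref{ties}, take one for which $H_\sigma$ has maximal rank. The ties are the segments with $\sigma_e\ne0$.

Let $v\in\ker H_\sigma$. By Lemma \ref{rank} and duality, there is $\tilde v\in\cK$ with $(v^\parallel)^2/|x-x'|=\tilde v^\parallel$ on the chosen segments, and hence on all admissible ones. In terms of $b_v(x,x')=(x'-x)\cdot(v(x')-v(x))$ this reads
\[
b_v^2=|x-x'|^2\,b_{\tilde v}.
\]
Since $v$ and $\tilde v$ are Killing fields on each plane, $b_v$ and $b_{\tilde v}$ are affine in $x$ and in $x'$ separately. When $x$ runs along a side, $|x-x'|^2$ is a quadratic polynomial without real roots. It can divide the square of a real affine function only if that function is zero. So $b_v=0$ on $\Sigma_{\alpha\beta}\times\Sigma_{\beta\alpha}$. As $\Sigma_{\alpha\beta}$ affinely spans its plane, $b_v$ vanishes for all pairs of points in the union of the planes. This union affinely spans $\R^N$, so $v\in\cK_0$. This proves \eqref{ties}.

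\emph{Step 3: proof of (ii).} Give the ties the stresses $e^{-\sqrt L}\sigma_e$. Then $d_e=L+o(L)$ on all edges, and
\[
\cE/\psi(L)=\cE_0+e^{-\sqrt L}\cE_1,
\]
where $\cE_0$ comes from the wheels and $\cE_1$ from the ties. Within distance $1/L$ of $p^\infty$, the derivatives of $\cE_0$ and $\cE_1$ up to order three are $O(L^C)$.

We use coordinates $(y,v)\in\cK^\perp\times\cK$, independent of $L$. First displace $p^\infty$ by $y$. Then move each wheel by the exponential of a Killing field which represents $v$ on it and depends linearly on $v$. In these coordinates $\cE_0$ depends only on $y$. Restrict $v$ to a complement $\cK'$ of $\cK_0$. This gives a submanifold transversal to the orbits of $\cG$, so the critical points of $\cE$ on it are critical points of $\cE$. They are the solutions of
\begin{equation}\label{sys}
\nabla_y\cE_0+e^{-\sqrt L}\nabla_y\cE_1=0,\qquad\nabla_v\cE_1=0 .
\end{equation}
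Without the term containing $e^{-\sqrt L}$, the origin solves this system, by \eqref{ties}. The Jacobian there is block triangular, with diagonal blocks $D_y^2\cE_0$ and $-L(H_\sigma|_{\cK'}+o(1))$. By Lemma \ref{wheel} and \eqref{ties}, its inverse is $O(L^C)$.

The contraction principle gives a solution of \eqref{sys} of size $O(L^Ce^{-\sqrt L})$, at which the inverse Jacobian is still $O(L^C)$. So the Hessian of $\cE$ on the submanifold has an inverse of norm $O(L^Ce^{\sqrt L}/\psi(L))$. The full Hessian has the Killing displacements in its kernel, and the transversality is uniform in $L$. The same bound therefore holds on $S^L$.
\end{proof}

We now place the solitons. From here on the assumptions of Theorem \ref{glue} are in force. Fix a network as in Proposition \ref{frame}, with the balls $B(z_\alpha,3\rho)$ disjoint, and weights $\omega_\alpha>0$ with $\sum\omega_\alpha=1$. Set
\[
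\Lambda=\log\frac1\eps,\qquad\theta=\frac{c_0}5,\qquad L=\theta\Lambda,\qquad k_*=\frac{\mu_\eps^2\eps^{-s}}{\|Q\|_2^2}.
\]
We work with lengths magnified by $1/\eps$. A \emph{string} is a sequence of particles $x_0,\dots,x_n$. Consecutive particles are said to be \emph{bonded}. We write $y_j=x_{j+1}-x_j$ and $\bar y=(x_n-x_0)/n$. There are two kinds of strings.

\emph{Frame strings.} There is one positive particle $x_a$ for each vertex $a$. For each edge $e=[a,b]$, we join $x_a$ to $x_b$ by a string with $n_e$ bonds, where $n_e$ is even and $|n_e-m_e^L/\eps|\le1$. The signs of bonded particles have product $\iota=\iota_e$. For these strings we put $\tau=\eps^\theta$.

\emph{Rungs.} Let $l_\alpha$ be the distance between the two sides of $R_\alpha$ lying on the network. Put
\[
n_\alpha=\lfloor l_\alpha/(\eps\Lambda)\rfloor,\qquad M_\alpha=\lfloor\omega_\alpha k_*/n_\alpha\rfloor .
\]
Draw $M_\alpha$ equally spaced segments across $R_\alpha$, perpendicular to these sides. To an endpoint located at the fraction $t$ of an edge $e$, associate the particle number $\lfloor tn_e\rfloor$ of the corresponding frame string. Join the two particles associated with each segment by a string with $n_\alpha$ bonds and positive particles. For these strings we put $\iota=1$ and $\tau=\eps$.

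By (c), $c\Lambda\le M_\alpha\le\eps^{-1+4\theta}$. The rungs of $R_\alpha$ contain $(\omega_\alpha+o(1))k_*$ particles. The frame contains $O(1/(\eps\Lambda))=o(k_*)$ particles.

Let $\kappa\in(0,\theta)$ be a constant, to be fixed in Lemma \ref{forces}, and write $p=(\eps x_a)_a$. In the affine space of configurations with $p-p^L\in S^L$, let $\cO$ be the bounded open set defined by:
\begin{itemize}
\item[(O1)] $|p-p^L|<\eps^{\kappa/2}$;
\item[(O2)] $|y_j-\bar y|<\eps^{\kappa/2}$ for every bond of every string;
\item[(O3)] every particle of a rung is at distance less than $\eps^{-\theta}$ from the chord $[x_0,x_n]$ of that rung.
\end{itemize}
All estimates below are uniform on $\overline\cO$ as $\eps\to0$.

Every bond vector equals $(\hat e+o(1))\log(1/\tau)$, where $\hat e$ is the unit direction of the underlying edge or segment. Consider two rungs of the same rectangle. At both ends they are displaced from each other by at least $c\eps^{-4\theta}$, asymptotically in one and the same direction orthogonal to the rungs. Their chords are thus at distance at least $\eps^{-3\theta}$, and (O3) keeps the rungs apart.

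It follows that, after division by $\Lambda$, the particles in any ball of fixed radius are $o(1)$-close to part of one of three patterns:
\begin{itemize}
\item a line with spacing $\theta$ or $1$;
\item half-lines with spacing $\theta$ issuing from one point, at fixed angles larger than $\frac\pi3$;
\item a line with spacing $\theta$, and a perpendicular half-line with spacing $1$ issuing from one of its points.
\end{itemize}
Inspection of these patterns gives $c_1>0$, independent of $\kappa$, such that for small $\eps$:
\begin{itemize}
\item[(G1)] if $x_i$ and $x_j$ are bonded, every other particle is at distance at least $\frac12|x_i-x_j|+c_1\Lambda$ from their midpoint;
\item[(G2)] two particles which are not bonded are at distance at least $(\theta+c_1)\Lambda$, and at least $(1+c_1)\Lambda$ if one of them is interior to a rung.
\end{itemize}

The position and scale of the structure are further unknowns. Let $\cB\subset\m\times\R$ be a ball centered at $(0,1)$, of radius $r\le\frac12$. For $(\xi,t)\in\overline\cB$ set
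\[
W(x)=(t\eps)^2V_\eps\big(e^\xi(t\eps x)\big).
\]
Let $v$ and $F=(F_i)$ be given by Lemma \ref{LS}, and define $u$ by
\begin{equation}\label{u}
u\big(e^\xi(t\eps x)\big)=(t\eps)^{-\frac2{q-2}}v(x),\qquad\text{so that}\qquad\|u\|_2^2=(t\eps)^s\|v\|_2^2 .
\end{equation}
If $F=0$, then $u$ solves the equation in \eqref{eq} with potential $V_\eps$ and $\lambda=(t\eps)^{-2}$.

We compare $F$ with a model $F^0$ in which the rungs do not act on the frame. At an interior particle $x_j$ of a string, set $F_j^0=\iota(P(y_j)-P(y_{j-1}))$. At a vertex, $F_a^0$ is the sum of the vectors $\iota_eP(y)$, where $y$ runs over the bonds leaving $x_a$.

\begin{lemma}\label{forces}
The constants $\delta$ and $\kappa$ can be chosen so that the following holds for small $\eps$. At each vertex, $|F_a-F_a^0|\le\eps^{\theta+\kappa}$. For each string there are linear forms $\cC_0,\dots,\cC_{n-1}$ on $\g$ such that
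\begin{gather}
|\cC_j(Y)-\iota P(y_j)\cdot Y(x_j)|\le\eps^\kappa\tau\,\|Y\|_{x_j},\label{cut1}\\
\sum_{j=1}^{n-1}\big|F_j\cdot Y(x_j)-\cC_j(Y)+\cC_{j-1}(Y)\big|\le\varrho\,\max_j\|Y\|_{x_j}.\label{cut2}
\end{gather}
Here $\varrho=\eps^\kappa\tau$ for a frame string and $\varrho=\eps^2$ for a rung.
\end{lemma}

\begin{proof}
\emph{Step 1: conservation law.} Using a cut-off at scale $1/\eps$, write $W=W_1+W_2$. We arrange that $|W_1|+|W_2|\le C\eps^2$ and $|\nabla W_1|\le C\eps^3$, and that $W_2$ vanishes within distance $1/\eps$ of the particles. Let $T$ be the tensor \eqref{T} of $v$, with $1+W_1$ in place of $\lambda+V$. For $Y\in\g$,
\[
\dv(TY)=\Big(W_2v-\sum_ic_i\cdot\nabla\zeta_i\Big)Y\cdot\nabla v-\frac12v^2\,Y\cdot\nabla W_1 .
\]
Let $\cF_{ij}(Y)=-\cF_{ji}(Y)$ be the flux of $-TY$ from $\Omega_i$ into $\Omega_j$. We integrate over $\Omega_i$ and use \eqref{w}, \eqref{phi} and \eqref{point}. This gives
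\begin{equation}\label{cons}
F_i\cdot Y(x_i)=\sum_{j\ne i}\cF_{ij}(Y)+O(\eps^3)\|Y\|_{x_i}.
\end{equation}

\emph{Step 2: the fluxes.} Let $d=|x_i-x_j|$. On $\Omega_i\cap\Omega_j$ the nearest particle is at distance $|x-x_i|\ge d/2$, and $|T|\le Cw^2$. By \eqref{w},
\begin{equation}\label{rough}
|\cF_{ij}(Y)|\le Ce^{-(1-2\delta)d}\|Y\|_{x_i}.
\end{equation}
For bonded particles we claim that, with some $\kappa_0>0$ independent of $\delta$ and $\kappa$,
\begin{equation}\label{fine}
|\cF_{ij}(Y)-\eta_i\eta_jP(x_j-x_i)\cdot Y(x_i)|\le C\eps^{\kappa_0}e^{-(1-2\delta)d}\|Y\|_{x_i}.
\end{equation}
Write $G_i=G(|\cdot-x_i|)$, and put
\[
v_0=\gamma(\eta_iG_i+\eta_jG_j),\qquad T_0=\nabla v_0\otimes\nabla v_0-\tfrac12(|\nabla v_0|^2+v_0^2)I .
\]
Let $D$ be the disc of radius $c_1\Lambda/4$ about the midpoint in the bisecting hyperplane. By (G1), $D\subset\Omega_i\cap\Omega_j$, and the other particles are at distance at least $d/2+3c_1\Lambda/4$ from $D$. By \eqref{QG} and \eqref{phi}, $|T-T_0|\le C\eps^{2\kappa_0}e^{-(1-2\delta)d}$ on $D$, provided $\kappa_0$ is small in terms of $c_1$ and $\beta\theta$.

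On the rest of the hyperplane we have $|x-x_i|\ge d/2+c\Lambda$, because $d\le2\Lambda$. After decreasing $\kappa_0$, the fluxes of $TY$ and $T_0Y$ outside $D$ are within the error in \eqref{fine}.

It remains to compute the flux of $-T_0Y$ through the whole hyperplane. The part of $T_0$ quadratic in $G_i$ is divergence free on the side of $x_j$, so it contributes nothing. The same holds for the part quadratic in $G_j$. The mixed part has divergence $-\gamma^2\eta_i\eta_j(\delta_{x_i}\nabla G_j+\delta_{x_j}\nabla G_i)$. The flux is therefore $\gamma^2\eta_i\eta_j\nabla G_j(x_i)\cdot Y(x_i)$, which proves \eqref{fine}.

\emph{Step 3: summation.} We may assume that $\kappa_0\le\min\{c_1/2,\theta\}$, and we take $\delta=\kappa=\kappa_0/10$. There are fewer than $\eps^{-2}$ particles. So, by \eqref{rough}, the pairs with $d\ge10\Lambda$ can be absorbed in the error of \eqref{cons}. Call the other pairs \emph{close}. Each particle belongs to a bounded number of close pairs. No rung is close to a vertex, so the estimate at the vertices follows from \eqref{rough}, \eqref{fine} and (G2).

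Consider a rung. A particle which is close to one of its interior particles, without being one, lies within $C\Lambda$ of $x_0$ or of $x_n$. Give it the index $0$ or $n$ accordingly. Let $\cC_j$ be the sum of the $\cF_{il}$ over the close pairs which contain an interior particle of the rung, and for which $i$ has index at most $j$ and $l$ has index larger than $j$.

This sum has a bounded number of terms, all located within $C\Lambda$ of $x_j$. Its only bonded pair is $(x_j,x_{j+1})$. So \eqref{cut1} follows from \eqref{rough}, \eqref{fine} and (G2). By antisymmetry, $\cC_j-\cC_{j-1}$ is the sum of all close fluxes out of the cell of $x_j$. Since $n=o(1/\eps)$, \eqref{cons} gives \eqref{cut2}.

For a frame string we do the same, using only pairs of frame particles. We have then omitted $O(\sum M_\alpha)$ close pairs containing an interior particle of a rung. By \eqref{rough}, their total contribution to $\varrho$ is at most $C\eps^{-1+4\theta}\eps^{1-3\delta}=o(\eps^{\theta+\kappa})$.
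\end{proof}

Let $\Pi$ act on $(F_i)$ by projecting the vertex components orthogonally onto $S^L$ and leaving the other components unchanged.

\begin{lemma}\label{degree}
For small $\eps$, $\vartheta\in[0,1]$ and $(\xi,t)\in\overline\cB$, the map $\Pi(\vartheta F+(1-\vartheta)F^0)$ has no zero on $\partial\cO$. Moreover $\deg(\Pi F^0,\cO,0)=\pm1$.
\end{lemma}

\begin{proof}
We use two consequences of \eqref{psi}. First, in the ball of radius $\eps^{\kappa/2}$ about $\bar y$, the eigenvalues of $DP$ have modulus $\tau\eps^{o(1)}$, and $|D^2P|\le\tau\eps^{-o(1)}$. Hence, in this ball,
\begin{equation}\label{Pinv}
|y-y'|\le\tau^{-1}\eps^{-o(1)}|P(y)-P(y')| .
\end{equation}
Second, put $\cE_\eps=\cE(\cdot\,;(\eps n_e))$. Then $|\nabla\cE_\eps(p^L)|\le\eps^{\theta+1-o(1)}$. In the closed ball (O1), $D^2\cE_\eps$ differs from $D^2\cE(p^L;m^L)$ by at most $\eps^{\theta+\kappa/2-o(1)}$. By Proposition \ref{frame}(ii), $\Pi\nabla\cE_\eps$ has exactly one zero in this ball, that zero is nondegenerate, and
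\begin{equation}\label{Einv}
|p-p^L|\le\eps^{-\theta-o(1)}|\Pi\nabla\cE_\eps(p)|+\eps^{1-o(1)} .
\end{equation}

The model $F^0$ satisfies the conclusions of Lemma \ref{forces} without errors, with $\cC_j(Y)=\iota P(y_j)\cdot Y(x_j)$. Indeed, $P(y_j)\cdot Y(x_j)=P(y_j)\cdot Y(x_{j+1})$ for $Y\in\g$. These conclusions therefore hold for $\vartheta F+(1-\vartheta)F^0$ as well. Consider a zero of its projection in $\overline\cO$. We show that (O1)--(O3) hold with strict inequality.

The forces vanish at the interior particles of each string. Taking $Y$ constant in \eqref{cut1}--\eqref{cut2}, we get $|P(y_j)-P(y_0)|\le3\eps^\kappa\tau$. By \eqref{Pinv}, $|y_j-\bar y|\le\eps^{\kappa-o(1)}$, which gives (O2). The equations at the vertices now yield $|\Pi\nabla\cE_\eps(p)|\le\eps^{\theta+\kappa-o(1)}$, and \eqref{Einv} gives (O1).

For (O3) we use the torque. On a rung, let $b$ be the vector representing $\cC_0$ on constant fields. By \eqref{cut1}, $|b|=\eps^{1+o(1)}$, and $b$ is asymptotically parallel to the bonds. Let $A$ be antisymmetric with $|A|\le1$, and put $Y_j=A(x-x_j)$ for $j<n$. The rung has length $O(1/\eps)$, so \eqref{cut1} and \eqref{cut2} give
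\[
|\cC_j(Y_j)|\le\eps^{1+\kappa},\qquad|\cC_j(Y_j)-\cC_0(Y_j)|\le C\eps .
\]
Therefore
\[
|b\cdot A(x_j-x_0)|=|\cC_0(Y_0)-\cC_0(Y_j)|\le C\eps .
\]
As $A$ is arbitrary, $x_j$ is within $\eps^{-o(1)}$ of the line $x_0+\R b$. So is $x_n$, because $|y_{n-1}|\le2\Lambda$. The particles are ordered along this line, so they are within $\eps^{-o(1)}$ of the chord. This gives (O3).

At a zero of $\Pi F^0$, \eqref{Pinv} shows that all the bonds of a string are equal. The configuration is then determined by $p$, which must be the zero of $\Pi\nabla\cE_\eps$. Conversely, this configuration belongs to $\cO$ and is a zero of $\Pi F^0$. The same elimination, applied to the linearized equations, shows that it is nondegenerate. So the degree is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
\emph{Step 1: choice of the data.} For a compactly supported probability measure $\nu'$, define $\cM_{\nu'}:\overline\cB\to\m^*\times\R$ by
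\[
\cM_{\nu'}(\xi,t)=\Big(Z\mapsto\int(Z\bar V)\big(e^\xi(tz)\big)\,d\nu'(z),\ \ t^s-1\Big).
\]
A change of variables shows that $\cM_\nu$ is smooth. By (b), and since $s>0$, it has a nondegenerate zero at $(0,1)$. For every small radius $r$ we thus have $\deg(\cM_\nu,\cB,0)=\pm1$ and $b_r:=\min_{\partial\cB}|\cM_\nu|>0$.

Approximate $\nu$ by $\sum\omega_\alpha\delta_{z_\alpha}$, with points as in Proposition \ref{frame} lying in a fixed ball, and take $\rho$ small. Since $\nabla\bar V$ is continuous, we can ensure the following. Every probability measure $\nu'$ which gives mass $\omega_\alpha$ to each $B(z_\alpha,3\rho)$ is within $r$ of $\nu$ in the bounded Lipschitz distance, and satisfies $|\cM_{\nu'}-\cM_\nu|\le b_r/2$ on $\overline\cB$. We carry out the construction above with these data.

\emph{Step 2: the degree argument.} With $u$ as in \eqref{u}, define on $\overline\cO\times\overline\cB$ the continuous map
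\[
\cM=\Big(Z\mapsto-\frac{2a_\eps}{\|u\|_2^2}\int V_\eps\,u\,Z\cdot\nabla u,\ \ \frac{\|u\|_2^2}{\mu_\eps^2}-1\Big)\in\m^*\times\R .
\]
By \eqref{w} and \eqref{phi}, uniformly in $i$,
\[
\int_{\Omega_i}v^2=\|Q\|_2^2+o(1),\qquad\int_{\Omega_i\setminus B(x_i,\Lambda)}v^2=o(1).
\]
Counting the particles, we find that $\|u\|_2^2=(t^s+o(1))\mu_\eps^2$. We also find that the image of $v^2dx/\|v\|_2^2$ under $x\mapsto\eps x$ gives mass $\omega_\alpha+o(1)$ to $B(z_\alpha,3\rho)$.

Outside a fixed ball, $|u|+|\nabla u|\le e^{-c|x|/\eps}$, while $a_\eps\le\eps^{-C}$. After a cut-off and an integration by parts, the first component of $\cM$ is thus, up to $o(1)$, the integral of $a_\eps ZV_\eps\,u^2/\|u\|_2^2$ over a fixed ball. By (a) and Step 1,
\[
|\cM-\cM_\nu|\le b_r/2+o(1).
\]
Together with Lemma \ref{degree}, this shows that the linear homotopy between $(\Pi F,\cM)$ and the product map $(\Pi F^0,\cM_\nu)$ has no zero on $\partial(\cO\times\cB)$. The product map has degree $\pm1$. Hence $(\Pi F,\cM)$ has a zero in $\cO\times\cB$.

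\emph{Step 3: conclusion.} At this zero, $\|u\|_2=\mu_\eps$, and $\int V_\eps u\,Z\cdot\nabla u=0$ for $Z\in\m$. The latter also holds for $Z\in\h$, since then $ZV_\eps=0$. Rescaling, $\int Wv\,Y\cdot\nabla v=0$ for all $Y\in\g$. Multiply \eqref{proj} by $Y\cdot\nabla v$ and integrate. The autonomous terms give zero, so \eqref{point} yields
\[
\sum_iF_i\cdot Y(x_i)=0\qquad\text{for all }Y\in\g .
\]
Since $\Pi F=0$, the forces vanish except at the vertices, where $F_a=Y_0(p_a^L)$ for some $Y_0\in\g$. Taking $Y(x)=Y_0(\eps x)$ gives $\sum_aY_0(p_a^L)\cdot Y_0(p_a)=0$. Both $p^L$ and $p$ tend to $p^\infty$, which affinely spans $\R^N$. So this quadratic form in $Y_0$ is positive definite for small $\eps$, and $Y_0=0$.

Thus $F=0$, and $u$ solves \eqref{eq} with potential $V_\eps$, mass $\mu_\eps$ and $\lambda=(t\eps)^{-2}$. It changes sign, because the network has negative edges. Finally, $|\eps^2\lambda-1|\le Cr$, and $u^2/\mu_\eps^2$ is within $Cr+o(1)$ of $\nu$ in the bounded Lipschitz distance, with $C$ independent of $r$. For each small $r$ this holds for all sufficiently small $\eps$. Letting $r$ tend to $0$ slowly enough with $\eps$ completes the proof.
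\end{proof}

\end{document}
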